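\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sG}{\mathsf G}
\newcommand{\sR}{\mathsf R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

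\begin{document}

\title{\bf Melonic Thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the long-time behavior of non-linear resonant systems with Gaussian tensor couplings and Gaussian initial data. Each frequency level carries $N$ modes, and we let first $N$ and then the observation time tend to infinity. The dynamics is deterministic, Hamiltonian and strongly non-linear. For any frequency cutoff and any positive initial spectrum, we prove that the spectrum of the \emph{exact} flow is close to the Rayleigh--Jeans equilibrium at most times, provided the Hamiltonian contains a random term of degree at least twelve, however weak. For the purely quartic Hamiltonian, we prove equipartition of the time-averaged spectrum when the initial spectrum is symmetric about the middle level. The first result implies a complete cascade for exponentially decaying data: as the cutoff grows, the particle number condenses in the lowest level while the energy spreads up to the cutoff. Without a cutoff, it gives unbounded growth of Sobolev norms for suitable rapidly decaying couplings.
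\end{abstract}

\tableofcontents

\section{Introduction}

The perturbation theory of large random tensors is dominated by melonic graphs \cite{BGRR}. In the theory of turbulence, the sum of these graphs is Kraichnan's direct interaction approximation. He realized it as the large $N$ limit of a \emph{random coupling model}, in which each mode of a non-linear flow is replicated $N$ times and the replicas interact through a random tensor \cite{Kraichnan}; see \cite{HR} for a modern account. The limit is governed by closed equations at any strength of the non-linearity. These equations, however, involve the whole past of the system \cite{RS}, which makes their long-time behavior hard to analyze.

This paper is concerned with the long-time behavior of resonant systems, whose prototype is
\begin{equation}\label{eq:proto}
i\,\frac{d\alpha_j}{dt}=\sum_{j+j'=k+k'}C_{jj'kk'}\,\bar\alpha_{j'}\alpha_k\alpha_{k'} .
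\end{equation}
They describe small-amplitude waves in harmonic traps and in Anti-de Sitter spacetime \cite{Evnin}. The central question is whether energy moves to high modes, as measured by the growth of Sobolev norms. Such growth has been established for specially constructed solutions of the non-linear Schr\"odinger equation on the torus and of its resonant system \cite{CKSTT,Hani,Chen}, for the integrable Szeg\H{o} equation \cite{GG}, and on invariant manifolds of certain solvable systems \cite{BiasiGerard}. The last mechanism survives when most couplings are made random, as long as a structured subset is retained \cite{BCEI}. All these results use special data or special couplings.

Dartois, Evnin, Lionni, Rivasseau and Valette \cite{DELRV} asked what happens \emph{typically}, when both the couplings and the data in \eqref{eq:proto} are Gaussian. They showed that melonic graphs dominate each Taylor coefficient of the averaged Sobolev norms when many modes are excited. They also showed that the melonic series converges for short times, and that its sum initially increases. The late-time behavior and the control of the non-melonic terms were left open.

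Statistical mechanics suggests what the late-time behavior should be. With a frequency cutoff, the spectrum should relax to the Rayleigh--Jeans distribution. When the cutoff is large, this distribution places almost all the particles in the lowest level and almost all the energy at high frequencies \cite{CJPPR}. In weak turbulence this prediction rests on the $H$-theorem for the wave kinetic equation. That equation has been derived rigorously in limits of vanishing non-linearity \cite{DH}, and a random matrix model is studied in \cite{DGH}; see \cite{EM} for the stability of its equilibria. No such limit is available for \eqref{eq:proto}, which has no linear term. Thermalization is also known for random observables of linear systems \cite{CBLMV}, and Hamiltonian systems can be brought to local equilibrium by adding a weak noise \cite{OVY}. For a closed, strongly non-linear wave system, we are not aware of a published proof of relaxation from data far from equilibrium.

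We prove such a relaxation for random resonant systems in Kraichnan's setting, with $N$ modes per level. The statements concern the exact flow, and the proof uses neither graphs nor the melonic equations. Its general strategy is that of the entropy method \cite{GPV,OVY}: the initial law has density at most $e^{KN}$ with respect to an invariant measure, so any behavior that is sufficiently rare for that measure does not occur. We combine Girsanov's formula with the Gaussian structure of the couplings, and we use dimension-free Lipschitz bounds, both as in the study of spin glass dynamics \cite{BAG,BDG}. We also compare forward and backward path measures, as in \cite{LZ,LS}. The ingredients that we believe to be new are the imitation of a volume-changing vector field by a change of the couplings along a single trajectory, and an iteration over scales that accumulates the resulting gain. Noise appears only inside the proof.

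\section{Resonant systems}

\subsection{The model}

Fix a cutoff $L\ge2$ and a maximal order $Q\ge 2$. The level $j\in\{0,\dots,L\}$ carries $N$ modes, gathered in a vector $\alpha_j\in\C^N$. The phase space is $\cV=(\C^N)^{L+1}$. We write $\langle u,u'\rangle=\sum_a\bar u_au'_a$, and $|u|$ for the associated norm.

A \emph{resonance of order $q$} is a list of levels $J=(j_1,\dots,j_q;k_1,\dots,k_q)$ such that $\sum j_i=\sum k_i$. To each resonance of order $2\le q\le Q$ we attach a weight $c_J\ge0$, independent of $N$, and a real $N^q\times N^q$ matrix $C_J$. The entries of all these matrices are independent centered Gaussian variables of variance $1/N$. The Hamiltonian and the equations of motion are
\begin{gather}
H_C(\alpha)=\sum_J c_J\,\re\big\langle \alpha_{j_1}\otimes\dots\otimes\alpha_{j_q},\;C_J\,(\alpha_{k_1}\otimes\dots\otimes\alpha_{k_q})\big\rangle,\label{eq:H}\\
\frac{d\alpha}{dt}=F_C(\alpha):=-i\,\frac{\partial H_C}{\partial\bar\alpha}.\label{eq:flow}
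\end{gather}
The \emph{spectrum} is the vector $n=(n_j)$ with $n_j=|\alpha_j|^2$, and the Sobolev norms are
\[
S_\gamma(n)=\sum_j j^\gamma n_j .
\]
The particle number $S_0=|\alpha|^2$ and the linear energy $S_1$ are conserved. In particular the flow $\phi^C_t$ of \eqref{eq:flow} is global.

The components of $\alpha_j(0)$ are circular complex Gaussian variables of variance $\nu_j/N$, independent of each other and of $C$. The numbers $\nu_j>0$ are arbitrary, and $n(0)\to\nu$ in probability as $N\to\infty$. We write $\Prob$ for the joint law of $(\alpha(0),C)$.

The ensemble of \cite{DELRV} corresponds to $Q=2$, $c_J=1/2$, $N=1$, $L=\infty$ and
\begin{equation}\label{eq:geom}
\nu_j=(1-p)p^j,\qquad 0<p<1 .
\end{equation}
There the melonic regime is reached by letting $p\to1$. Here it is reached by letting $N\to\infty$, and the initial spectrum stays fixed.

The \emph{Rayleigh--Jeans spectrum} $n^*$ is the maximizer of the entropy $\sum_j\log n_j$ under the constraints $S_0(n)=S_0(\nu)$ and $S_1(n)=S_1(\nu)$. By strict concavity, it is the only positive spectrum that satisfies these constraints and has the form
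\[
n_j^*=\frac1{\lambda_0+\lambda_1 j}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that, for some $q\ge6$, all resonances of order $q$ have positive weight. Then for every initial spectrum $\nu$ and every $\delta>0$ there is $T_0$ such that, for all $T\ge T_0$,
\[
\lim_{N\to\infty}\Prob\bigg(\frac1T\int_0^T\sum_{j=0}^L\big|n_j(t)-n_j^*\big|\,dt>\delta\bigg)=0 .
\]
\end{theorem}

The weights of order $q$ may be as small as we like, and the other weights are unrestricted. The theorem thus applies to the quartic Hamiltonian with an arbitrarily weak correction of degree twelve. Such a correction plays a role comparable to that of the generic mixtures of spin glass theory \cite{Panchenko}. No correction is needed in the next result.

\begin{theorem}\label{thm:quartic}
Let $Q=2$ and $c_J=1/2$, and suppose that $\nu_j=\nu_{L-j}$ for all $j$. Then for every $\delta>0$ there is $T_0$ such that, for all $T\ge T_0$,
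\[
\lim_{N\to\infty}\Prob\bigg(\max_j\Big|\frac1T\int_0^T n_j(t)\,dt-\frac{S_0(\nu)}{L+1}\Big|>\delta\bigg)=0 .
\]
\end{theorem}

Consider now the data \eqref{eq:geom}, with any $p$, and put $E=p/(1-p)$. We check in Section~\ref{sec:cascade} that, as $L\to\infty$,
\begin{equation}\label{eq:RJ}
n_0^*\to1,\qquad j\,n_j^*\sim\frac EL\ \text{ uniformly in }1\le j\le L,\qquad S_\gamma(n^*)\sim\frac E\gamma\,L^{\gamma-1}\quad(\gamma>1).
\end{equation}
The initial Sobolev norms are bounded uniformly in $L$. Theorem~\ref{thm:main} therefore describes a complete cascade: the particles condense, and the energy is shared equally among all excited levels up to the cutoff. If the cutoff is replaced by weights that decay fast enough, the cascade continues indefinitely.

\begin{theorem}\label{thm:infinite}
Let $L=\infty$ and $Q\ge6$, and take the data \eqref{eq:geom}. There are strictly positive weights $c_J$, any finite number of which may be prescribed, and times $T_\ell\to\infty$, such that for every $\gamma>1$ and all large $\ell$,
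\[
\lim_{N\to\infty}\Prob\bigg(\frac{E}{2\gamma}\,\ell^{\gamma-1}\le\frac1{T_\ell}\int_0^{T_\ell}S_\gamma(n(t))\,dt<\infty\bigg)=1 .
\]
\end{theorem}

These results do not settle the question of \cite{DELRV} in its original form. The following problems remain open.
\begin{itemize}
\item To treat the purely quartic Hamiltonian with non-symmetric data such as \eqref{eq:geom}. Our proof of Theorem~\ref{thm:main} draws on the randomness of the term of order $q$, and does not measure the transport due to the other terms.
\item To remove the cutoff with constant weights, and to treat the limit $p\to1$ at $N=1$.
\item To obtain convergence at all large times rather than most times, with a realistic rate. Our $T_0$ is a tower of exponentials.
\end{itemize}

\subsection{Bounds uniform in $N$}

From now on $L$ is finite, except in the proof of Theorem~\ref{thm:infinite}. Unless stated otherwise, constants (including those implied by $O(\cdot)$) depend only on $L$, $Q$, the weights and $\nu$.

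Let $\cC$ be the space of families $C=(C_J)$, with Euclidean norm $\|C\|$. Viewing $C_J$ as a tensor with $2q$ indices, we define the injective norm
\[
\|C_J\|_*=\sup_{u^i\in\C^N,\ |u^i|=1}\Big|\sum (C_J)_{a_1\dots a_{2q}}u^1_{a_1}\cdots u^{2q}_{a_{2q}}\Big|,
\qquad \|C\|_*=\max_J\|C_J\|_*\le\|C\| .
\]
The norm $\|C_J\|_*$ is unchanged by permutations of the indices, and it is at most the operator norm of the matrix $C_J$. On $\cV\times\cC$ we use the distance
\[
\dist\big((\alpha,C),(\alpha',C')\big)=|\alpha-\alpha'|+\|C-C'\|_* .
\]
Let $R^2=1+S_0(\nu)$. With $B$ as in the next lemma, set
\[
\Omega_k=\{(\alpha,C):\ |\alpha|\le R+k,\ \|C\|_*\le B+k\},\qquad k=0,1,2 .
\]
We normalize the Lebesgue measure on $\cV$ so that the ball of radius $R+1$ has mass one, and we call $\mu$ its product with the law of $C$. Thus $\mu(\Omega_1)\le1$. The maps $\Phi_t(\alpha,C)=(\phi_t^C(\alpha),C)$ preserve each $\Omega_k$, and they preserve $\mu$ by Liouville's theorem.

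\begin{lemma}\label{lem:bounds}
There are constants $B=B(Q)$, $\kappa\ge1$, $K\ge0$ and $\rho$, with $1/\rho$ a positive integer, such that the following holds for all $N$.
\begin{itemize}
\item[(a)] $\Prob(\|C_J\|_*>Bu)\le e^{-Nu^2}$ for all $u\ge1$. In particular $\Prob(\Omega_0)\to1$.
\item[(b)] The map $(\alpha,C)\mapsto F_C(\alpha)$ is $\kappa$-Lipschitz on $\Omega_2$ for $\dist$. For $(a,C)\in\Omega_2$, the vector of real coordinates of $\phi^C_t(a)$ extends holomorphically to $|t|\le2\rho$, with norm at most $R+3$.
\item[(c)] $\Prob\le e^{KN}\mu$.
\end{itemize}
\end{lemma}

The proof is standard and is given in Appendix~\ref{app}.

\subsection{Heuristic analysis}

We explain the idea of the proof; nothing in this subsection is used later. By Lemma~\ref{lem:bounds}(c), the states reached by the flow occupy a $\mu$-volume of at least about $e^{-KN}$. We shall show that states which stay out of equilibrium occupy less.

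Consider a vector field $v$ that rescales the vectors $\alpha_j$ so as to move the spectrum along a resonant process. Its divergence is $N$ times a collision term of kinetic theory, and we suppose that this term has time average $\delta>0$. The field $v$ is not Hamiltonian. Nevertheless, along one typical trajectory of duration $\tau$, it can be matched by a change $\Xi$ of the couplings. This is possible because the overlaps $\langle\alpha_j(t),\alpha_j(t')\rangle$ are real at large $N$.

Since errors may grow exponentially, the match has to be accurate to $e^{-O(\tau)}$. At this accuracy an analytic trajectory spans $O(\tau^2)$ directions. We therefore have $\|\Xi\|^2=O(\tau^2)$, whereas $\|\Xi\|_*=O(1)$.

Exchanging the drift $sv$ for the couplings $s\Xi$ gains a Jacobian $e^{Ns\tau\delta}$ at a Gaussian cost $e^{-O(Ns^2\tau^2)}$. When $s$ is a small multiple of $\delta/\tau$, the net gain is $e^{hN}$ with $h>0$ independent of $\tau$, while the state moves by only $O(1/\tau)$ in the distance $\dist$. Hence every neighborhood of the non-equilibrium states is $e^{hN}$ times larger than some much thinner neighborhood. Repeating this more than $K/h$ times gives a contradiction.

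\section{Balance relations and their consequences}

For a sign $\sigma$, write $\alpha_j^\sigma=\alpha_j$ if $\sigma=+1$, and $\alpha_j^\sigma=\bar\alpha_j$ if $\sigma=-1$. We call the model \emph{symmetric} if the weights and $\nu$ are invariant under the reflection $j\mapsto L-j$ of the levels.

\begin{definition}\label{def:pair}
Suppose that all resonances of order $q$ have positive weight. A \emph{test pair} of order $q$ consists of two tensors
\[
X(\alpha)=\alpha_{x_1}^{\sigma_1}\otimes\dots\otimes\alpha_{x_q}^{\sigma_q},\qquad
Y(\alpha)=\alpha_{y_1}^{\sigma'_1}\otimes\dots\otimes\alpha_{y_q}^{\sigma'_q}
\]
with the following properties.
\begin{itemize}
\item[(i)] $\sum_i\sigma_i=\sum_i\sigma_i'$ and $\sum_i\sigma_ix_i=\sum_i\sigma'_iy_i$.
\item[(ii)] Either $y_i=x_i$ for all $i$, or the model is symmetric and $y_i=L-x_i$ for all $i$.
\end{itemize}
Its \emph{collision term} is the polynomial
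\[
\cD(n)=n_{y_1}\cdots n_{y_q}\sum_i\frac{\sigma'_i}{n_{y_i}}-n_{x_1}\cdots n_{x_q}\sum_i\frac{\sigma_i}{n_{x_i}} .
\]
\end{definition}

We write $[f]_T=\frac1T\int_0^Tf(n(t))\,dt$. We say that $f$ \emph{vanishes on average} if for every $\delta>0$ there is $T_0$ such that $\lim_{N\to\infty}\Prob(|[f]_T|>\delta)=0$ for all $T\ge T_0$. Such functions form a vector space.

\begin{proposition}\label{prop:balance}
The collision term of every test pair vanishes on average.
\end{proposition}

We prove this in Section~\ref{sec:proof}. In the present section we deduce the three theorems from it.

\subsection{Relaxation to the Rayleigh--Jeans spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $1\le j\le L-1$ and arbitrary levels $x_5,\dots,x_q$. With $Z=\alpha_{x_5}\otimes\dots\otimes\alpha_{x_q}$, the tensors
\[
X=\bar\alpha_j\otimes\bar\alpha_j\otimes\alpha_{j-1}\otimes\alpha_{j+1}\otimes Z,\qquad
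Y=\alpha_j\otimes\alpha_j\otimes\bar\alpha_{j-1}\otimes\bar\alpha_{j+1}\otimes Z
\]
form a test pair. Its collision term is $2\,n_{x_5}\cdots n_{x_q}\,n_j\psi_j$, where
\[
\psi_j=2n_{j-1}n_{j+1}-n_j(n_{j-1}+n_{j+1})=n_{j-1}n_jn_{j+1}\Big(\frac2{n_j}-\frac1{n_{j-1}}-\frac1{n_{j+1}}\Big).
\]
By linearity, $P\,n_j\psi_j$ vanishes on average for every homogeneous polynomial $P(n)$ of degree $q-4$. Since $q\ge6$, we may take $P=n_j^{q-6}\psi_j$. Using also the conservation laws and $n(0)\to\nu$, we find that
\[
\Psi(n)=\sum_{j=1}^{L-1}n_j^{q-5}\psi_j^2+|S_0(n)-S_0(\nu)|+|S_1(n)-S_1(\nu)|
\]
vanishes on average. The only positive spectrum at which $\Psi=0$ is $n^*$.

It remains to keep the spectrum away from zero. At any time $t$, and for any $C$, the density of $\alpha(t)$ for the unnormalized Lebesgue measure is at most $\prod_k(N/\pi\nu_k)^N$, by Liouville's theorem. A ball of squared radius $u$ in $\C^N$ has volume at most $(e\pi u/N)^N$. Hence
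\[
\Prob\big(|\alpha(0)|\le R,\ n_j(t)\le n_{\min}\big)\le\Big(e^{L+1}R^{2L}\,n_{\min}\big/\textstyle\prod_k\nu_k\Big)^N .
\]
Fix $n_{\min}>0$ so small that the right-hand side tends to zero. By Fubini's theorem, the fraction of $[0,T]$ on which $\min_jn_j\le n_{\min}$ tends to zero in probability.

On the compact set $\{\min_jn_j\ge n_{\min},\ S_0(n)\le R^2\}$ we have $\sum_j|n_j-n_j^*|\le\delta/2+A_\delta\Psi(n)$ for some constant $A_\delta$. On $\Omega_0$ the spectrum is bounded at all times. Averaging over $[0,T]$ proves the theorem.
\end{proof}

\subsection{The quartic Hamiltonian}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
The model is symmetric. For any levels $j$ and $k$, the tensors $X=\alpha_j\otimes\bar\alpha_k$ and $Y=\bar\alpha_{L-j}\otimes\alpha_{L-k}$ form a test pair of order two, with
\[
\cD=(n_j+n_{L-j})-(n_k+n_{L-k}).
\]
By Lemma~\ref{lem:real} below, taken at $t=t'=0$, we have $n_j(t_0)-n_{L-j}(t_0)\to0$ in probability for every $t_0$. Since the spectrum is bounded on $\Omega_0$, the function $n_j-n_{L-j}$ vanishes on average. Therefore so does $n_j-n_k$. We conclude by summing over $k$.
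\end{proof}

\subsection{The cascade}\label{sec:cascade}

We first prove \eqref{eq:RJ}. The mean level $S_1(n^*)/S_0(n^*)$ tends to $E$. For large $L$ it is below $L/2$, which forces $\lambda_1>0$. We can then write $n_j^*=\vartheta/(j+\zeta)$ with $\vartheta,\zeta>0$. The mean level of such a spectrum increases with $\zeta$, and for fixed $\zeta$ it tends to infinity with $L$. Hence $\zeta\to0$. Summing $(j+\zeta)n_j^*=\vartheta$ over $j$ gives
\[
(L+1)\vartheta=S_1(\nu)+\zeta S_0(\nu)\to E .
\]
This proves the second statement of \eqref{eq:RJ}, and the other two follow by summation.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $\ell(J)$ be the highest level in $J$. Suppose that positive weights are given for $\ell(J)\le\ell_0$, where $\ell_0\ge2$. For $k>\ell_0$, all resonances with $\ell(J)=k$ will receive a common weight $w_k\le2^{-k}$.

At most $Q(k+1)^{2Q}$ resonances have $\ell(J)=k$. By Lemma~\ref{lem:bounds}(a), with probability tending to one we have $|\alpha(0)|^2\le2$ and $\|C_J\|_*\le B(1+\ell(J))$ for all $J$. On this event $F_C$ is Lipschitz on the balls of the space of square-summable sequences, and it maps them to sets bounded in every Sobolev norm. The flow is then global, and all $S_\gamma$ are almost surely bounded on finite time intervals.

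Suppose that the weights with $\ell(J)\le\ell$ have been fixed. Let $n^{(\ell)}(t)$ be the spectrum of the flow with the same data and couplings, in which only these resonances are kept. Let $n^*$ be the Rayleigh--Jeans spectrum for the cutoff $\ell$. Theorem~\ref{thm:main} provides $T_\ell\ge\ell$ such that the average of $\sum_{j\le\ell}|n_j^{(\ell)}-n_j^*|$ over $[0,T_\ell]$ is at most $\ell^{-2}$, with probability tending to one. On the event above, Gronwall's lemma gives
\[
\sup_{t\le T_\ell}\sum_j\big|n_j(t)-n_j^{(\ell)}(t)\big|\le\Gamma_\ell\sum_{k>\ell}w_k\,k^{2Q+1},
\]
where $\Gamma_\ell\ge1$ depends only on $T_\ell$ and the weights already fixed.

We define inductively $w_k=2^{-k}k^{-2Q-3}/\max_{\ell_0\le\ell<k}\Gamma_\ell$. The right-hand side above is then at most $\ell^{-2}$. Thus $[S_\gamma]_{T_\ell}\ge S_\gamma(n^*)-2\ell^{\gamma-2}$ with probability tending to one, and \eqref{eq:RJ} concludes the proof.
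\end{proof}

\section{Proof of the balance relations}\label{sec:proof}

We fix a test pair $(X,Y)$. In Section~\ref{sec:noisy} we add a very small noise to the flow and show that the two tensors have almost the same overlaps along typical paths. In Section~\ref{sec:imitate} we use this to construct the change of couplings $\Xi$. In Section~\ref{sec:fb} we prove the inequality that turns $\Xi$ into a gain of volume, and in Section~\ref{sec:iterate} we iterate it.

\subsection{Noisy paths and their overlaps}\label{sec:noisy}

Let $\beta$ be a Brownian motion in $\cV$, independent of everything else, whose real coordinates have variance $t/N$. For a positive integer $\tau$, put
\[
\eta=e^{-(\kappa+2)\tau}.
\]
The \emph{noisy path of duration $\tau$} started from $(a,C)$ is the solution of
\begin{equation}\label{eq:sde}
z_t=a+\int_0^tF_C(z_{t'})\,dt'+\eta\beta_t,\qquad0\le t\le\tau .
\end{equation}
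It does not explode: since $\re\langle z,F_C(z)\rangle=0$, the process $|z_t|^2$ is a multiple of a squared Bessel process.

We call $\beta$ \emph{regular} if $|\beta_t-\beta_k|\le2\sqrt{L+1}$ for all integers $0\le k<\tau$ and all $t\in[k,k+1]$. The martingale $|\beta_t|^2-2(L+1)t$ has variance $O(1/N)$ at $t=1$. By Doob's inequality, for fixed $\tau$ the noise is regular with probability tending to one.

We always take $\tau$ so large that $2\sqrt{L+1}\,\tau\le e^{\tau}$. If $(a,C)\in\Omega_1$ and $\beta$ is regular, then
\begin{equation}\label{eq:close}
\sup_{t\le\tau}|z_t-\phi_t^C(a)|\le2\sqrt{L+1}\,\tau\,\eta\,e^{\kappa\tau}\le e^{-\tau}.
\end{equation}
Indeed, Gronwall's lemma gives this bound until $(z_t,C)$ leaves $\Omega_2$, and the bound prevents it from leaving. For two such paths, the same lemma gives
\begin{equation}\label{eq:lip}
\sup_{t\le\tau}|z_t-z'_t|\le e^{2\kappa\tau}\Big(\dist\big((a,C),(a',C')\big)+\sup_{t\le\tau}|\beta_t-\beta'_t|\Big).
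\end{equation}

To any continuous path $z$ on $[0,\tau]$ we associate the real operator
\[
\sX:L^2([0,\tau];\R^2)\to\R^{N^q},\qquad
\sX(f_1,f_2)=\int_0^\tau\big(f_1(t)\re X(z_t)+f_2(t)\im X(z_t)\big)\,dt .
\]
We define $\sY$ in the same way, with $iY$ in place of $X$, and we set
\[
\theta(z)=\|\sX^*\sX-\sY^*\sY\|_{\HS},
\]
where $\HS$ denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:real}
Fix $\tau$ and $t_0\ge0$, and let $z$ be the noisy path started from $(\alpha(t_0),C)$. For all $j$ and all $t,t'\in[0,\tau]$, the quantities
\[
\im\langle z_{t,j},z_{t',j}\rangle\qquad\text{and}\qquad\langle\bar z_{t,j},z_{t',j}\rangle
\]
tend to zero in probability as $N\to\infty$. In the symmetric model, so does $\langle z_{t,j},z_{t',j}\rangle-\langle z_{t,L-j},z_{t',L-j}\rangle$. Consequently $\theta(z)\to0$ in probability.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\tau$ and $t_0$. Let $U$ be the event that $(\alpha(0),C)\in\Omega_0$ and $\beta$ is regular. Its probability tends to one. Let $f$ be the real or imaginary part of one of the three quantities. By \eqref{eq:lip} and its analog for the flow on $[0,t_0]$, the function $f$ of $(\alpha(0),C,\beta)$ is $O(1)$-Lipschitz on $U$ for the metric $\dist+\sup|\beta-\beta'|$.

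In each case there is an isometry $I$ that preserves $U$ and the joint law, and such that $f\circ I=-f$ on $U$.
\begin{itemize}
\item For the first quantity, take $I(\alpha(0),C,\beta)=(\bar\alpha(0),-C,\bar\beta)$. The couplings are real, so $\overline{F_C(\alpha)}=F_{-C}(\bar\alpha)$, and $z$ becomes $\bar z$.
\item For the second, take $I(\alpha(0),C,\beta)=(i\alpha(0),C,i\beta)$. Then $z$ becomes $iz$.
\item For the third, reflect the levels in $\alpha(0)$, $C$ and $\beta$.
\end{itemize}
Extend $f$ from $U$ to a function $\tilde f$ on the whole space with the same Lipschitz constant. The function $(\tilde f-\tilde f\circ I)/2$ has mean zero and equals $f$ on $U$. By the Gaussian Poincar\'e inequality \cite{Bogachev}, its variance is at most the square of its Lipschitz constant for the Cameron--Martin norm. Our metric is at most $O(N^{-1/2})$ times that norm. The variance is therefore $O(1/N)$, and $f\to0$ in probability.

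Write $X_t=X(z_t)$ and $Y_t=Y(z_t)$. The $2\times2$ kernel of $\sX^*\sX$ is a fixed real-linear function of the pair $(\langle X_t,X_{t'}\rangle,\langle\bar X_t,X_{t'}\rangle)$. The kernel of $\sY^*\sY$ is the same function of $(\langle Y_t,Y_{t'}\rangle,-\langle\bar Y_t,Y_{t'}\rangle)$. These four numbers are products of overlaps of the vectors $z_{t,j}$, some of them conjugated. By the first part of the proof, the second entries of both pairs tend to zero. By the first part and Definition~\ref{def:pair}(ii), the difference of the first entries tends to zero as well. The kernels are bounded on $U$, so dominated convergence gives $\mathbb E[\mathbf 1_U\,\theta(z)^2]\to0$.
\end{proof}

\subsection{Imitating a non-Hamiltonian vector field}\label{sec:imitate}

Define the vector field $v$ on $\cV$ by $v_j(\alpha)=\frac12V_j(n)\,\alpha_j$, where
\[
V_j(n)=\sum_{i:\,y_i=j}\sigma'_i\prod_{l\ne i}n_{y_l}-\sum_{i:\,x_i=j}\sigma_i\prod_{l\ne i}n_{x_l}.
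\]
We have $\sum_jV_j=\cD$. On the ball $|\alpha|\le R+2$, the divergence of $v$ is thus
\begin{equation}\label{eq:div}
\dv v=\sum_j\Big(NV_j+n_j\frac{\partial V_j}{\partial n_j}\Big)=N\cD(n)+O(1).
\end{equation}
The Leibniz rule gives the following identity between one-forms on $\cV$:
\begin{equation}\label{eq:form}
2\im\langle v,d\alpha\rangle=\im\langle Y,dY\rangle-\im\langle X,dX\rangle .
\end{equation}
It should be compared with $2\im\langle F_C,d\alpha\rangle=dH_C$, which is a restatement of \eqref{eq:flow}.

For a continuous path $z$, define the real $N^q\times N^q$ matrix
\[
W=\sY\,(\sX^*\sX+\eta^2)^{-1}\,\sX^* .
\]
By Definition~\ref{def:pair}(i), the tensor $\bar Y\otimes X$ has $q$ conjugated and $q$ unconjugated factors, and the two groups have the same sum of levels. They form a resonance $J$, with $c_J>0$. We let $\Xi(z)\in\cC$ be the family whose only non-zero component is $\Xi_J=W/c_J$, with the indices permuted so that
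\[
H_{\Xi(z)}(\alpha)=\re\langle Y(\alpha),WX(\alpha)\rangle\qquad\text{for all }\alpha\in\cV .
\]
It is important that $\Xi(z)$ is a continuous function of the path alone, and does not involve $C$. Its \emph{cost} is
\[
\cQ(z)=\|\Xi(z)\|^2+\frac1{\eta^2}\int_0^\tau\big|F_{\Xi(z)}(z_t)-v(z_t)\big|^2dt .
\]

\begin{lemma}\label{lem:imitate}
There is a constant $\kappa_1\ge1$, independent of $N$ and $\tau$, with the following property. If $z$ is a noisy path started in $\Omega_1$, with regular noise and $\theta(z)\le\eta^2$, then
\[
\|\Xi(z)\|_*\le\kappa_1,\qquad\cQ(z)\le\kappa_1\tau^2 .
\]
\end{lemma}

\begin{proof}
\textbf{The effective rank.} Put $\rk(\sX)=\Tr\,\sX\sX^*(\sX\sX^*+\eta^2)^{-1}$. The operator under the trace is bounded both by $1$ and by $\eta^{-2}\sX\sX^*$. For any orthogonal projection $\Pi$ of $\R^{N^q}$, we therefore have
\begin{equation}\label{eq:rank}
\rk(\sX)\le\Tr\Pi+\eta^{-2}\int_0^\tau|(1-\Pi)X(z_t)|^2\,dt .
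\end{equation}
Divide $[0,\tau]$ into $\tau/\rho$ intervals of length $\rho$. On such an interval $[t_1,t_1+\rho]$, the regularity of the noise and Gronwall's lemma give $|z_t-\phi^C_{t-t_1}(z_{t_1})|=O(\eta)$.

By Lemma~\ref{lem:bounds}(b), the functions $\re X(\phi^C_u(z_{t_1}))$ and $\im X(\phi^C_u(z_{t_1}))$ of the real variable $u$ have holomorphic extensions of norm $O(1)$ to $|u|\le2\rho$. By Cauchy's estimates, their Taylor polynomials of degree $\lceil\log_2(1/\eta)\rceil=O(\tau)$ approximate them within $O(\eta)$ on $[0,\rho]$.

Let $\Pi$ project on the span of the coefficients of these polynomials, over all the intervals. Then $\Tr\Pi=O(\tau^2)$ and $|(1-\Pi)X(z_t)|=O(\eta)$ for all $t$. By \eqref{eq:rank}, and by the same argument for $\sY$,
\begin{equation}\label{eq:rank2}
\rk(\sX)+\rk(\sY)=O(\tau^2).
\end{equation}

\noindent\textbf{The matrix $W$.} Write $\sG=\sX^*\sX$, $\sG'=\sY^*\sY$ and $\sR=(\sG+\eta^2)^{-1}$. Then $\rk(\sX)=\|\sX\sR^{1/2}\|_{\HS}^2$. The hypothesis gives $\|\sG-\sG'\|_{\op}\le\eta^2$. Hence $\sG'\le\sG+\eta^2$, and so $\sR\le2(\sG'+\eta^2)^{-1}$.

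Both $\sY\sR^{1/2}$ and $\sR^{1/2}\sX^*$ are contractions, and their product is $W$. This gives
\begin{equation}\label{eq:W1}
\|W\|_{\op}\le1,\qquad\|W\|^2_{\HS}\le\rk(\sX).
\end{equation}
Moreover $W\sX-\sY=-\eta^2\,\sY\sR$ and $W^T\sY-\sX=\sX\sR\,(\sG'-\sG-\eta^2)$. Since $W$ is real and $\|\sR\|_{\op}\le\eta^{-2}$, we obtain
\begin{equation}\label{eq:W2}
\begin{aligned}
\int_0^\tau|WX(z_t)-iY(z_t)|^2dt&=\|W\sX-\sY\|_{\HS}^2\le\eta^2\Tr(\sG'\sR)\le2\eta^2\rk(\sY),\\
\int_0^\tau|W^TY(z_t)+iX(z_t)|^2dt&=\|W^T\sY-\sX\|_{\HS}^2\le4\eta^2\rk(\sX).
\end{aligned}
\end{equation}

\noindent\textbf{The force.} The differential of $H_\Xi$, taken at fixed $\Xi$, is
\[
dH_\Xi=\re\langle dY,WX\rangle+\re\langle W^TY,dX\rangle .
\]
If $WX$ is replaced by $iY$ and $W^TY$ by $-iX$, this becomes the right-hand side of \eqref{eq:form}. The derivatives of $X$ and $Y$ have norm $O(1)$ on the ball $|\alpha|\le R+2$. On this ball we thus have
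\[
|F_\Xi-v|=O\big(|WX-iY|+|W^TY+iX|\big).
\]
Finally, $\|\Xi\|_*\le\|W\|_{\op}/c_J$ and $\|\Xi\|=\|W\|_{\HS}/c_J$. The lemma follows from \eqref{eq:rank2}, \eqref{eq:W1} and \eqref{eq:W2}.
\end{proof}

\subsection{A forward--backward inequality}\label{sec:fb}

Let $\mathbf M$ be the $\sigma$-finite law of the pair $(z,C)$, where $(a,C)$ is distributed according to $\mu$ and $z$ solves \eqref{eq:sde}. Put
\[
\Delta(z)=\int_0^\tau\dv v(z_t)\,dt .
\]

\begin{lemma}\label{lem:fb}
For all $s\in\R$ and all Borel sets $A,A'\subset\cV\times\cC$ of finite measure,
\[
\int\mathbf 1_A\big(z_0,C+s\Xi(z)\big)\,\mathbf 1_{A'}\big(z_\tau,C-s\Xi(z)\big)\,
e^{\frac s2\Delta(z)-\frac{Ns^2}2\cQ(z)}\,d\mathbf M\le\sqrt{\mu(A)\,\mu(A')}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf W$ be the law of the path $a+\eta\beta_t$, where $a$ is distributed according to our Lebesgue measure. It is invariant under the time reversal $z_t\mapsto z_{\tau-t}$. For a polynomial vector field $u$ on the real Euclidean space $\cV$, set
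\[
\cS_u(z)=\frac N{\eta^2}\Big(\int_0^\tau u(z_t)\circ dz_t-\frac12\int_0^\tau|u(z_t)|^2dt\Big),
\]
where the first integral is a Stratonovich integral.

After conversion to an It\^o integral, $\exp(\cS_u-\frac12\int_0^\tau\dv u(z_t)\,dt)$ is Girsanov's exponential for the drift $u$. For each starting point it has mean at most one, and it is the density of the diffusion with drift $u$ if that diffusion does not explode \cite{RY}. Time reversal changes the sign of the Stratonovich integral. Applying the same bound to the reversed path and the drift $-u$, we see that $\exp(\cS_u+\frac12\int_0^\tau\dv u(z_t)\,dt)$ has mean at most one for almost every \emph{final} point.

Let $g(C)\propto e^{-N\|C\|^2/2}$ be the density of the couplings, and define
\[
\omega_s(z,C)=g(C)\exp\cS_{F_C+sv}(z).
\]
The field $F_C+sv$ is linear in the finite-dimensional parameter $(C,s)$. We fix versions of the finitely many stochastic integrals involved, so that for almost every $z$ this formula is defined for all $(C,s)$ at once. Since $\dv F_C=0$, we have $d\mathbf M=\omega_0\,d\mathbf W\,dC$, and the two bounds above give
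\begin{align*}
\int\mathbf 1_A(z_0,C)\,\omega_{-s}(z,C)\,e^{s\Delta/2}\,d\mathbf W\,dC&\le\mu(A),\\
\int\mathbf 1_{A'}(z_\tau,C)\,\omega_s(z,C)\,e^{s\Delta/2}\,d\mathbf W\,dC&\le\mu(A').
\end{align*}

At fixed $z$, we replace $C$ by $C+s\Xi(z)$ in the first integral and by $C-s\Xi(z)$ in the second. These translations preserve $dC$. The two drifts become $F_C\pm s(F_\Xi-v)$. In the product of the two weights the terms linear in $s$ cancel, and we are left with
\[
\omega_{-s}(z,C+s\Xi)\;\omega_s(z,C-s\Xi)=\omega_0(z,C)^2\,e^{-Ns^2\cQ(z)} .
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Iteration over scales}\label{sec:iterate}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Exchanging $X$ and $Y$ changes the sign of $\cD$, so it suffices to bound $\Prob([\cD]_T>\delta)$. Since $\cD$ is bounded on $\Omega_0$, we may assume that $\delta\le1$ and that $T$ is an integer.

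We enlarge $\kappa_1$ so that two further properties hold on the ball $|\alpha|\le R+2$. First, $\cD$ is bounded by $\kappa_1$ and is a $\kappa_1$-Lipschitz function of $\alpha$. Second, for paths of duration $\tau$ in this ball,
\begin{equation}\label{eq:thetalip}
|\theta(z)-\theta(z')|\le\kappa_1\tau\sup_{t\le\tau}|z_t-z'_t| .
\end{equation}

\noindent\textbf{The scales.} Put
\[
h=\frac{\delta^2}{128\,\kappa_1},\qquad h'=\frac{h\delta}{8\kappa_1},
\]
and fix an integer $M>(K+1)/h'$. Let $r_0=1$. For $m=1,\dots,M$ in turn, choose an integer $\tau_m$, large enough for \eqref{eq:close}, such that
\begin{equation}\label{eq:tau}
3e^{-\tau_m}+\frac1{\tau_m}<r_{m-1},\qquad 2\kappa_1e^{-\tau_m}\le\frac\delta8 .
\end{equation}
Let $\eta_m$ be the corresponding noise level, and choose $r_m>0$ such that
\begin{equation}\label{eq:r}
e^{2\kappa\tau_m}r_m\le\min\Big(e^{-\tau_m},\frac{\eta_m^2}{2\kappa_1\tau_m}\Big).
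\end{equation}
Finally, choose $T_0$ such that, for all $m\le M$,
\begin{equation}\label{eq:T}
\frac{2\kappa_1\tau_m}{T_0}\le\frac\delta4,\qquad\frac{(K+1)\tau_m}{T_0}\le h' .
\end{equation}
None of these choices depends on $N$. Fix $T\ge T_0$, and suppose for a contradiction that $\Prob([\cD]_T>\delta)\ge p_0>0$ along a sequence $N\to\infty$.

\medskip\noindent\textbf{A set of non-equilibrium states.} Consider the pairs of integers $(t,m)$ with $0\le t<T$ and $1\le m\le M$. Given $(\alpha(0),C)$, call such a pair \emph{active} if
\[
\frac1{\tau_m}\int_t^{t+\tau_m}\cD(n(t'))\,dt'\ge\frac\delta2 .
\]
By Lemma~\ref{lem:real} and Markov's inequality, the following property of $(\alpha(0),C)$ holds with probability tending to one.
\begin{itemize}
\item[$(*)$] For every pair $(t,m)$, the noisy path $z$ of duration $\tau_m$ started from $(\alpha(t),C)$ has regular noise and satisfies $\theta(z)\le\eta_m^2/2$, with probability at least $1/2$ over $\beta$.
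\end{itemize}
There are at most $2^{TM}$ possible sets of active pairs. For large $N$ in our sequence, we can therefore find a Borel set $\cG\subset\Omega_0$ with $\Prob(\cG)\ge2^{-TM-1}p_0$, on which $(*)$ holds, $[\cD]_T>\delta$, and the set of active pairs is constant.

Let $f_m$ be the fraction of the times $t<T$ for which $(t,m)$ is active on $\cG$. The mean over $t<T$ of the window averages of $\cD$ differs from $[\cD]_T$ by at most $2\kappa_1\tau_m/T\le\delta/4$. Hence $3\delta/4\le\delta/2+\kappa_1f_m$, that is,
\begin{equation}\label{eq:frac}
h f_m\ge2h' .
\end{equation}

For $0\le m\le M$ and all integers $t\ge0$, let $A_m(t)\subset\Omega_1$ be the open $r_m$-neighborhood of $\Phi_t(\cG)$ for $\dist$, and set
\[
e_m(t)=-\frac1N\log\mu(A_m(t)).
\]
By the invariance of $\mu$ and Lemma~\ref{lem:bounds}(c), we have $1\ge\mu(A_m(t))\ge\mu(\cG)\ge e^{-KN}\Prob(\cG)$. For large $N$, this gives
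\begin{equation}\label{eq:range}
0\le e_m(t)\le K+1 .
\end{equation}

\noindent\textbf{The gain at one scale.} Fix a pair $(t,m)$, and write $\tau=\tau_m$ and $\eta=\eta_m$. Let $\chi=1$ if the pair is active and $\chi=0$ otherwise, and put
\[
s=\frac{\chi\,\delta}{8\kappa_1\tau}.
\]
Take any $(a',C')\in A_m(t)$, and choose $(a,C)\in\Phi_t(\cG)$ at distance less than $r_m$ from it. Let $z'$ and $z$ be the noisy paths started from these two points, driven by the same noise. We work on the event of $(*)$ for $z$, which has probability at least $1/2$.

By \eqref{eq:close}, \eqref{eq:lip}, \eqref{eq:thetalip} and \eqref{eq:r},
\begin{equation}\label{eq:shadow}
\theta(z')\le\eta^2,\qquad\sup_{u\le\tau}|z'_u-\phi_u^C(a)|\le2e^{-\tau}.
\end{equation}
Lemma~\ref{lem:imitate} thus applies to $z'$, and it gives $\|s\Xi(z')\|_*\le1/\tau$. Since $r_m\le e^{-\tau}$, the first condition in \eqref{eq:tau} yields
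\[
\big(z'_0,\,C'+s\Xi(z')\big)\in A_{m-1}(t),\qquad\big(z'_\tau,\,C'-s\Xi(z')\big)\in A_{m-1}(t+\tau).
\]
If the pair is active, then \eqref{eq:shadow} and the second condition in \eqref{eq:tau} show that $\cD$ has average at least $3\delta/8$ along $z'$. By \eqref{eq:div}, we then have $\Delta(z')\ge N\tau\delta/4$ for large $N$. Whether or not the pair is active, we get
\[
\frac s2\Delta(z')-\frac{Ns^2}2\cQ(z')\ge\chi N\Big(\frac{\delta^2}{64\kappa_1}-\frac{\delta^2}{128\kappa_1}\Big)=\chi Nh .
\]
These bounds hold with probability at least $1/2$ for every starting point in $A_m(t)$. Lemma~\ref{lem:fb} therefore gives
\[
\tfrac12\,e^{\chi Nh}\,\mu(A_m(t))\le\sqrt{\mu(A_{m-1}(t))\;\mu(A_{m-1}(t+\tau_m))}.
\]
Equivalently,
\begin{equation}\label{eq:step}
e_m(t)\ge\frac{e_{m-1}(t)+e_{m-1}(t+\tau_m)}2+\chi h-\frac{\log2}N .
\end{equation}

\noindent\textbf{Conclusion.} Let $\bar e_m$ be the mean of $e_m(t)$ over $0\le t<T$. We average \eqref{eq:step} over these times and use \eqref{eq:range}, \eqref{eq:frac} and \eqref{eq:T}. For large $N$ this gives
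\[
\bar e_m\ge\bar e_{m-1}-\frac{(K+1)\tau_m}{2T}+hf_m-\frac{\log2}N\ge\bar e_{m-1}+h' .
\]
Hence $\bar e_M\ge Mh'>K+1$, which contradicts \eqref{eq:range}. This proves Proposition~\ref{prop:balance}, and with it Theorems~\ref{thm:main}, \ref{thm:quartic} and \ref{thm:infinite}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:bounds}}\label{app}

(a) The unit sphere of $\C^N$ has a $\frac1{4q}$-net with at most $(1+8q)^{2N}$ points. By multilinearity, restricting the $2q$ vectors in the definition of $\|C_J\|_*$ to this net reduces the supremum by a factor of at most two. For fixed unit vectors, the real and imaginary parts of the contraction are centered Gaussian variables of variance at most $1/N$. Hence
\[
\Prob(\|C_J\|_*>Bu)\le4\,(1+8q)^{4qN}e^{-NB^2u^2/16}.
\]
This is at most $e^{-Nu^2}$ for all $u\ge1$, if $B$ is large in terms of $Q$. Since $|\alpha(0)|^2\to S_0(\nu)<R^2$ in probability, we get $\Prob(\Omega_0)\to1$.

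\medskip\noindent
(b) The field $F_C$ is a linear combination of a number of terms that does not depend on $N$. Each term is the contraction of some $C_J$ with $2q-1$ of the vectors $\alpha_j$, $\bar\alpha_j$. Its norm is at most $\|C_J\|_*$ times the product of the norms of these vectors. Multilinearity then gives the Lipschitz bound.

The same estimate holds when the real and imaginary parts of $\alpha$ are allowed to be complex. The complexified field is therefore bounded by some constant $\kappa'$, and $\kappa'$-Lipschitz, on the complex ball of radius $R+3$. Picard's iteration in complex time converges in this ball for $|t|\le1/(2\kappa')$. Any $\rho<1/(4\kappa')$ with $1/\rho$ an integer will do.

\medskip\noindent
(c) Let $D=(L+1)N$. The ball of radius $R+1$ in $\C^D$ has volume $\pi^D(R+1)^{2D}/D!$, which is at most $(e\pi(R+1)^2/D)^D$. The Lebesgue density of $\alpha(0)$ is at most $\prod_j(N/\pi\nu_j)^N$. The product of these two bounds is $e^{KN}$, with
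\[
K=\sum_{j=0}^L\log\frac{e(R+1)^2}{(L+1)\nu_j}.
\]
This constant is non-negative by the inequality of arithmetic and geometric means.\qed

\end{document}
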